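\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath,amscd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\numberwithin{equation}{section}

\begin{document}
\title{The inverse period map for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
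\maketitle
\begin{abstract}
We invert the period map for all complex Enriques surfaces, by expressing the coefficients of the Enriques sextic
as explicit meromorphic modular forms of weight two. This extends Koike's inversion for the three-dimensional
family of Hessian K3 surfaces of non Sylvester type to the whole ten-dimensional family.
We also determine the graded ring of modular forms with the same polar divisor.
\end{abstract}

\section{Enriques sextics and Hessian K3 surfaces}
\subsection{}
Enriques found his surfaces as sextics in $\PP^3$ which are double along the edges of a tetrahedron.
We write such a sextic as $x_0x_1x_2x_3 f=0$, where
\[
 f=\sum_{i=0}^3 a_i x_i^2+\sum_{i<j} b_{ij}x_ix_j-x_0x_1x_2x_3\sum_{i=0}^3\frac{a_i'}{x_i^2},
\]
and denote the space of these $f$ by $V\cong\CC^{14}$. The substitution
\[
 (x_0,x_1,x_2,x_3)=(1,\ t_2t_3,\ t_3t_1,\ t_1t_2)
\]
identifies $V$ with the space of polynomials of degree $(2,2,2)$ invariant under $\iota:t\mapsto -t$.
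Let $X_f\subset(\PP^1)^3$ be the surface $f=0$. The fixed points of $\iota$ are
\[
 v_0=(0,0,0),\quad v_1=(0,\infty,\infty),\quad v_2=(\infty,0,\infty),\quad v_3=(\infty,\infty,0)
\]
and the points $v_i'$ obtained from them by exchanging $0$ and $\infty$. The surface $X_f$ contains $v_i$ (resp.\ $v_i'$)
iff $a_i=0$ (resp.\ $a_i'=0$), and it is then singular there.

Let $V^{\circ}$ be the set of $f$ such that $\prod a_ia_i'\ne0$ and $X_f$ has at most rational double points, and let
$V^{sm}\subset V^{\circ}$ be the set where $X_f$ is smooth. For $f\in V^{\circ}$, the minimal resolution $Y_f$ of
$X_f/\iota$ is an Enriques surface. The curves $t_k=0$ and $t_k=\infty$ descend to the two half-fibres $F_k$ and $F_k'$ of an
elliptic pencil, and $F_j\cdot F_k=1$ for $j\ne k$. We use the $\iota$-anti-invariant form
\[
 \om_f=\frac{2}{\pi^2}\,\frac{dt_1\wedge dt_2}{\partial f/\partial t_3}.
\]
The torus $T=(\CC^{\times})^3$ acts on $V$ by $f\mapsto f(\zeta_1t_1,\zeta_2t_2,\zeta_3t_3)/\zeta_1\zeta_2\zeta_3$, and
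this action does not change the pair $(X_f,\om_f)$.

\subsection{Hessian surfaces}\label{hess}
Hessians of cubic surfaces (see \cite{DvG}) occur in $V^{\circ}$. Put $\xi_k=(1+t_k)/(1-t_k)$, so that $\iota$ inverts
each $\xi_k$. Given $m_1,m_2,m_3$, put
\[
 \ell_0=m_1+m_2+m_3,\qquad \ell_k=2m_k-\ell_0\quad(k=1,2,3).
\]
(I) \ The Hessians of non Sylvester type studied in \cite{Ko1} are
\[
 H(u):\ 1+\sum_{k=1}^3 m_k(\xi_k+\xi_k^{-1})=0,\qquad m_k^2=u_k,
\]
where $u_1u_2u_3\prod(1\pm2m_1\pm2m_2\pm2m_3)\ne0$. Multiplying by $\prod(1-t_k^2)$, we get $f\in V$ with
\[
 a_i=1+2\ell_i,\qquad a_i'=1-2\ell_i,\qquad b_{ij}=0.
\]
(II) \ The Hessian of a smooth cubic surface $\sum_{i=0}^4X_i=\sum_{i=0}^4\la_iX_i^3=0$ in Sylvester form is
$\sum X_i=\sum(\la_iX_i)^{-1}=0$. With $m_i^2=1/\la_i$ and $X_0:\dots:X_3=m_0:m_1\xi_1:m_2\xi_2:m_3\xi_3$, it becomes
\[
 H_{\la}:\ \Big(m_0+\sum_{k=1}^3m_k\xi_k\Big)\Big(m_0+\sum_{k=1}^3m_k\xi_k^{-1}\Big)-m_4^2=0.
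\]
Multiplying by $\prod(1-t_k^2)$, we get $f\in V$ with
\[
 a_i=(m_0+\ell_i)^2-m_4^2,\qquad a_i'=(m_0-\ell_i)^2-m_4^2,
\]
and $b_{ij}=-b_{0k}=8m_im_j$ for $\{i,j,k\}=\{1,2,3\}$.

In both cases $\prod a_ia_i'\neq0$ and $X_f$ is birational to a K3 surface. Hence $f\in V^{\circ}$ by
Lemma \ref{sing} below.

\subsection{Remark}
Koike \cite{Ko1} inverted the period map of family (I) by Siegel theta constants. For family (II), the modular group was
determined in \cite{Ko2}, and Kond\=o \cite{Kd2} constructed automorphic forms related to the coefficients $\la_i$.
The ring of modular forms on that four-dimensional domain is among the free algebras of Wang and Williams \cite{WW1}.
Inversions for families of Jacobian elliptic K3 surfaces can be found in \cite{CMW}.

On the period domain of all Enriques surfaces, Kond\=o \cite{Kd1} and Freitag and Salvati Manni \cite{FS} studied
holomorphic additive lifts of weight $4$. The closest result to ours is the Thomae type formula of Kawaguchi, Mukai and
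Yoshikawa \cite{KMY}, which expresses one function, the $\Phi$-function of Borcherds \cite{Bo1}, by resultants.
To our knowledge, no formula recovering the equation of a general Enriques surface from its period has been given.

Theorem \ref{main} gives such a formula, with all constants, for every Enriques surface.
It applies in particular to (I) and (II) (Corollary \ref{cor-hess}), and it determines a ring of meromorphic modular forms
(Theorem \ref{ring}). The description of GIT quotients by such rings is due to Looijenga \cite{L}, and singular additive
lifts were used as generators of such rings in \cite{WW2}.

\subsection{Lemma}\label{sing}
(1) A reduced irreducible surface of degree $(2,2,2)$ which is birational to a K3 surface has at most rational double points.
\\
(2) Outside a subset of codimension at least $2$ in $V$, each $f\notin V^{sm}$ is of one of the following kinds.
\begin{itemize}
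\item[(a)] The only singular point of $X_f$ is a node at a fixed point of $\iota$.
\item[(b)] $f\in V^{\circ}$, and the singular points of $X_f$ are two nodes exchanged by $\iota$.
\end{itemize}
{\bf Proof.}
(1) The dualizing sheaf is trivial, and a nonzero holomorphic $2$-form on a resolution gives a section of it. So its generator
is regular on the resolution. This excludes non-normal points and non-canonical singularities.
\\
(2) In the affine chart centred at a fixed point, $V$ contains $1$ and all quadratic monomials. Hence $V$ embeds
$(\PP^1)^3/\iota$ in $\PP^{13}$. A general hyperplane through one of the eight singular points gives (a), by Bertini's theorem.
The remaining singular $X_f$ come from the dual variety. If this is a hypersurface, its general point gives (b) by biduality.
\hfill$\Box$

\subsection{Proposition}\label{model}
Let $F_1,F_2,F_3$ be half-fibres on an Enriques surface $Y$ with $F_j\cdot F_k=1$ for $j\ne k$. Assume that $F_1+F_2-F_3$ is not
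numerically equivalent to an effective divisor. Then $Y$, with these half-fibres, is isomorphic to $Y_f$ for some
$f\in V^{\circ}$. Every complex Enriques surface has such a triple.
\\ \\
{\bf Proof.}
The last assertion is due to Martin, Mezzedimi and Veniani \cite{MMV}, who show in this way that every Enriques surface is
the minimal resolution of an Enriques sextic.

Let $p:X\to Y$ be the K3 cover, with involution $\iota$. Choose functions $t_k$ on $X$ with divisors $p^*F_k-p^*F_k'$.
They are anti-invariant, and they define a morphism $X\to(\PP^1)^3$ which has degree $2$ onto each $\PP^1\times\PP^1$.
Either this morphism is birational onto a surface $f=0$ of degree $(2,2,2)$, or its image has degree $(1,1,1)$.
In the second case $t_3$ is a ratio of two sections of $p^*(F_1+F_2)$. Then $p^*(F_1+F_2-F_3)$ is effective, and so is
$F_1+F_2-F_3$ or $F_1+F_2-F_3+K_Y$, against the assumption.

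By Lemma \ref{sing}, the image has at most rational double points. The polynomial $f$ is even or odd, and it is even because
$\iota$ is anti-symplectic. If a fixed point were on $X_f$, its preimage would be an $\iota$-stable point or tree of rational
curves, and $\iota$ would have a fixed point on $X$. Hence $f\in V^{\circ}$.
\hfill$\Box$

\section{The period mapping and modular groups}
\subsection{The period lattice}\label{lattice}
Let $p:X\to Y$ be as above, let $\ZZ^-$ be the nontrivial local system of rank one on $Y$, and put
$\La_Y=H^2(Y,\ZZ^-)$. We recall some properties of this lattice (compare \cite{A}, \cite{Be}).

The sequence $0\to\ZZ^-\to p_*\ZZ\to\ZZ\to0$ shows that $p^*$ identifies $\La_Y(2)$ with the kernel of $p_*$ on $H^2(X,\ZZ)$.
So $\La_Y$ is free, and by Poincar\'e duality it is unimodular of signature $(2,10)$. Counting dimensions gives
$\La_Y/2\La_Y=H^2(Y,\FF_2)$. The class of $K_Y$ is nonzero and characteristic, so $\La_Y$ is odd. Moreover
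$\Num(Y)/2=K_Y^{\perp}/K_Y$. If $x\in\La_Y$ and $D\in\mathrm{Pic}(Y)$ agree in this quotient, then
\begin{equation}\label{glue}
 p^*x+p^*D\in2H^2(X,\ZZ),\qquad\text{and hence}\quad x^2\equiv D^2\bmod4 .
\end{equation}

Let $N\cong\mathrm U\oplus\mathrm U(2)\oplus\mathrm E_8(2)$ be the anti-invariant part of $H^2(X,\ZZ)$. Then $p^*\La_Y$ has index $2$ in $N$
and contains $(1-\iota)H^2(X,\ZZ)=2N^*$. Since $\La_Y$ is odd, $p^*\La_Y$ is the union of $2N^*$ and the unique coset of $2N^*$
with squares $\equiv2\bmod4$. Thus $N$ and $\La_Y$ determine each other, and the $(-2)$-vectors of $N$ are the
$(-1)$-vectors of $\La_Y$. We regard the $2$-form of $X$ as an element of $\La_Y\otimes\CC$.

A $2$-sphere $C\subset Y$ has two lifts $C_{\pm}$, and $C_+-C_-=p^*r$ with $r^2=C^2$ and $r\equiv C\bmod 2$.
We call $r$ the twisted class of $C$. If $C$ is a $(-2)$-curve, $r$ is orthogonal to the $2$-form. Similarly, a sphere in $X$
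on which $\iota$ acts antipodally has class $p^*\delta$, where $\delta$ reduces modulo $2$ to the class of its image in $Y$.

\subsection{The period domain}
Let $L=\mathrm U\oplus\mathrm E_8$, of signature $(1,9)$, and let $L^+\subset L\otimes\RR$ be a component of the positive cone. Put
\[
 \La=(\ZZ w\oplus\ZZ w')\oplus L,\qquad w^2=0,\quad(w,w')=1,\quad w'^2=-1 .
\]
Then $\La\cong\La_Y$, and $w$ is characteristic. Let $\Omega$ be the affine cone over the period domain, consisting of the nonzero
multiples of
\[
 \om(z)=w'+z+\tfrac12(1-z^2)\,w\qquad(z\in L\otimes\CC,\ \IM z\in L^+).
\]
We have $(\om(z),\overline{\om(z)})=2(\IM z)^2$. For a function $G$ on $\Omega$ we write $G(z)=G(\om(z))$.

Fix isotropic vectors $e_1,e_2,e_3\in L$ with $(e_j,e_k)=1$ for $j\ne k$, and put
\begin{gather*}
 h=e_1+e_2+e_3,\qquad\rho_{23}=e_2-e_3,\quad\rho_{13}=e_3-e_1,\quad\rho_{12}=e_1-e_2,\\
 \rho_{01}=\rho_{23}+w,\quad\rho_{02}=\rho_{13}+w,\quad\rho_{03}=\rho_{12}+w,\qquad\rho_{ji}=\rho_{ij}.
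\end{gather*}
Let $S$ be the lattice spanned by $e_1,e_2,e_3,w$. For $\{i,j,k,l\}=\{0,1,2,3\}$ we have
\begin{equation}\label{rho}
 \rho_{ij}+\rho_{kl}\equiv w,\quad\rho_{ij}+\rho_{jk}+\rho_{ik}\equiv0,\quad\rho_{il}+\rho_{jl}+\rho_{kl}\equiv w\pmod{2S}.
\end{equation}
Other congruences between vectors are modulo $2\La$. Our modular group is
\[
 \G=\{g\in\OO(\La)\ |\ g\Omega=\Omega,\ ge_k\equiv e_k\ (k=1,2,3)\}.
\]
Let $\cD\subset\Omega$ be the union of the hyperplanes $\delta^{\perp}$ with $\delta^2=-1$. Let $\cH$ be the union of the
$r^{\perp}$ such that $r^2=-2$ and $r$ is congruent to one of the eight vectors $h,\ h+w,\ \rho_{ij}$. Put
$\Omega^{\circ}=\Omega-(\cD\cup\cH)$. By Horikawa's theorem (see \cite[Chapter VIII]{BHPV}) and \ref{lattice}, the periods of Enriques
surfaces are exactly the points of $\Omega-\cD$.

For $f\in V^{\circ}$, an {\it admissible marking} is an isometry $\La_{Y_f}\to\La$ which takes $\om_f$ into $\Omega$, and $F_k$ to $e_k$
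modulo $2$. We denote the image of $\om_f$ again by $\om_f$, and call it the period.

\subsection{Proposition}\label{image}
(1) Admissible markings exist, and any two differ by an element of $\G$.
\\
(2) Suppose that $X_f$ has at most rational double points, possibly at fixed points of $\iota$. Then, after a finite base change
near $f$, each branch of the period mapping on $V^{sm}$ extends continuously to $f$, with value outside $\cH$.
In particular $\om_f\in\Omega^{\circ}$ for $f\in V^{\circ}$.
\\
(3) Every point of $\Omega^{\circ}$ is the period of some $f\in V^{\circ}$ with an admissible marking.
\\ \\
{\bf Proof.}
(1) Take any isometry $\La_{Y_f}\cong\La$. By (\ref{glue}), the $F_k$ give three isotropic vectors of the quadratic space $L/2L$,
with mutual products $1$. Such vectors are linearly independent. The map $\OO(L)\to\OO(L/2L)$ is surjective \cite{BP}, so by Witt's
theorem we can move them to the $e_k$. The translations acting on $L$ by $x\mapsto x-(x,\nu)w$, $\nu\in L$, then correct the
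coefficients of $w$. Finally $-1_L$ is trivial modulo $2$ and exchanges $\Omega$ with its conjugate. The second assertion is clear.
\\
(2) By simultaneous resolution, the limit $\om$ exists and is the period of the minimal resolution $X$ of $X_f$. Let $H_k$ be the
nef class of $t_k=0$ on $X$. Suppose that $\om\in r^{\perp}\subset\cH$. By (\ref{glue}), for $D=H_j-H_k$ or $D=H_1+H_2-H_3$, the classes
\[
 c_{\pm}=\tfrac12(D\pm p^*r)
\]
are integral. They are algebraic and have square $-2$, so each is effective or anti-effective. In the first case $c_+\cdot H_j=-1$
and $c_+\cdot H_k=1$, which is impossible. In the second case $c_{\pm}\cdot H_3=2$, so $D=c_++c_-$ is effective. But
$H^0(X_f,\mathcal O(1,1,-1))=0$, because $\mathcal O(1,1,-1)$ and $\mathcal O(-1,-1,-3)$ have no cohomology on $(\PP^1)^3$.
\\
(3) Let $\om\in\Omega^{\circ}$ be the period of a marked Enriques surface $Y$. As in (1), there are isotropic classes
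$D_k\in\Num(Y)$ in the closure of the positive cone, with $D_j\cdot D_k=1$ for $j\ne k$, such that $D_k$ and $e_k$ agree in $K_Y^{\perp}/K_Y$.
On this quotient, the reflection in a $(-2)$-curve acts in the same way as the reflection in its twisted class, and the latter fixes $\om$.
So we may assume that $D_1+D_2+D_3$ is nef.

Suppose that $C$ is a $(-2)$-curve with $n_k=C\cdot D_k$ and $n_1<0$. Then $n_2+n_3\ge-n_1$. The projection of $C$ to the span of
the $D_k$ has square
\[
 -\tfrac12\big(n_1^2-2n_1(n_2+n_3)+(n_2-n_3)^2\big).
\]
This is at least $-2$, since the orthogonal complement is negative definite. It follows that $n_1=-1$ and $\{n_2,n_3\}=\{0,1\}$,
and that $C$ equals its projection $D_1-D_2$ or $D_1-D_3$. The twisted class of $C$ then shows that $\om\in\cH$, a contradiction.
Thus all $D_k$ are nef, and they are classes of half-fibres. Of the two half-fibres in the class $D_k$, let $F_k$ be the one congruent to $e_k$.

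Suppose that $F_1+F_2-F_3$ is numerically equivalent to an effective divisor $\sum n_sC_s$. This divisor is orthogonal to the nef and big class
$F_1+F_2$, so the $C_s$ form an ADE configuration. Its graph has no cycles, so we can choose twisted classes $r_s$ with the same
intersection numbers as the $C_s$. Then $r=\sum n_sr_s$ has square $-2$, is congruent to $h$ or $h+w$, and is orthogonal to $\om$.
This is again a contradiction. Now Proposition \ref{model} applies.
\hfill$\Box$

\subsection{Monodromy}\label{mono}
We say that a $(-1)$-vector $\delta$ has {\it type} $v$, where $v$ is a fixed point of $\iota$, if $(\delta,e_k)$ is odd exactly
when $t_k(v)=0$. Since $(\delta,w)$ is odd, we have
\begin{equation}\label{type}
\begin{aligned}
 (\delta,h)\ \text{is odd}\ &\Leftrightarrow\ v\in\{v_0,v_1,v_2,v_3\},\\
 (\delta,\rho_{ij})\ \text{is odd}\ &\Leftrightarrow\ v\in\{v_i,v_i',v_j,v_j'\}.
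\end{aligned}
\end{equation}
The monodromy of the family over $V^{sm}$ preserves the $F_k$, so it lies in $\G$. Write $\sigma_x$ for the reflection in $x$.
By the Picard--Lefschetz formula, a small loop around a point of kind (b) in Lemma \ref{sing} acts as $\sigma_r$, where $r$ is
the twisted class of the vanishing sphere in $Y$ and $r^2=-2$.

A small loop around a point of kind (a), with node $v$, acts as $\sigma_{\delta}$. Here $p^*\delta$ is the vanishing sphere, on which $\iota$ acts
antipodally, and $\delta^2=-1$. This sphere misses whichever of the curves $t_k=0$, $t_k=\infty$ does not pass through $v$.
Since $F_k+F_k'\equiv w$, it follows that $\delta$ has type $v$.

\section{Modular forms of weight two}
\subsection{}
Define integers $c(n)$ by
\[
 \sum_nc(n)q^n=\frac{\big(\sum_{m\in\ZZ}q^{m^2}\big)^2}{q\prod_{m\ge1}(1-q^{4m})^6}=q^{-1}+4+4q+10q^3+32q^4+\cdots.
\]
For $\alpha,\beta\in S$ with $\alpha\not\equiv0$ and $(\alpha,\beta)$ even, put
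\[
 \Sigma_{\alpha,\beta}(z)=\frac12\sum_{r\in\alpha+2L}\frac{(-1)^{(r,\beta)/2}\,c(r^2/2)}{\sin^2\frac{\pi}{2}(r,\om(z))}.
\]
Here $(\la+mw,\om(z))=(\la,z)+m$ for $\la\in L$. Since $c(n)=e^{O(\sqrt n)}$, the series converges away from its poles when $(\IM z)^2$ is large.
For the same reason we may take limits term by term along a ray $z=z_0+\ii Ry$, where $z_0$ is real, $y\in L^+$ and $R\to\infty$.
The terms with $(r,y)\ne0$ then tend to $0$.

Assume moreover that $\alpha^2\equiv\beta^2\equiv-2\bmod8$ and $\alpha+\beta+w\not\equiv0$. We define
\[
 \wp_{\alpha,\beta}=\Sigma_{\alpha,\beta}-(-1)^{(\alpha,\beta)/2}\,\Sigma_{\beta,\alpha}+\Sigma_{\alpha+\beta+w,\,\beta}.
\]
We shall identify this function with an additive lift, which gives its continuation to all of $\Omega$.

\subsection{Theorem {\rm (Borcherds, \cite[Theorems 6.2 and 14.3]{Bo2})}}\label{lift}
Put $\ee(x)=e^{2\pi\ii x}$, and define operators on the group ring $\CC[\La/4\La]$ by
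\[
 \sT[r]=\ee(r^2/8)[r],\qquad\sS[r]=2^{-12}\sum_{s\in\La/4\La}\ee(-(r,s)/4)[s].
\]
Let $\varphi(\tau)=\sum_{r,n}c_r(n)\ee(n\tau)[r]$ be holomorphic on the upper half plane and meromorphic at the cusp, with
$\varphi(\tau+1)=\sT\varphi(\tau)$ and $\varphi(-1/\tau)=\tau^{-2}\sS\varphi(\tau)$. Then there is a meromorphic function $\Psi_{\varphi}$ on $\Omega$,
homogeneous of degree $-2$ and linear in $\varphi$, with the following properties.
\\
(1) $\Psi_{g\varphi}(g\om)=\Psi_{\varphi}(\om)$ for every $g\in\OO(\La)$ preserving $\Omega$.
\\
(2) Near a point $\om_*$, it differs from $\sum c_r(r^2/8)(r,\om)^{-2}$ by a holomorphic function. The sum is over the nonzero
$r\in\La$ orthogonal to $\om_*$.
\\
(3) For $(\IM z)^2$ large, $\Psi_{\varphi}(z)=\sum c_r(r^2/8)(r,\om(z))^{-2}$. The sum is over the nonzero $r\in\La$ orthogonal to $w$,
taken first along the cosets of $\ZZ w$.

This is the lift of weight $2$ for the even lattice $4\La$ with the form $(\ ,\ )/4$, whose dual is $\La$. We have rescaled it, and
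rewritten its Fourier expansion by $\sum_m(x+m)^{-2}=(2\pi\ii)^2\sum_{n>0}n\,\ee(nx)$. The terms with $r\in\ZZ w$ give the constant term.

\subsection{Proposition}\label{wp}
The series $\wp_{\alpha,\beta}$ extends to a meromorphic function on $\Omega$, homogeneous of degree $-2$. For $g\in\G$ it satisfies
\[
 \wp_{\alpha,\beta}(g\om)=\chi_{\alpha,\beta}(g)\,\wp_{\alpha,\beta}(\om),\qquad\chi_{\alpha,\beta}(g)=(-1)^{(\alpha,\,g\beta-\beta)/2}.
\]
Its polar part near $\om_*$ is
\[
 \frac{2}{\pi^2}\Big(\sum_{r\equiv\alpha}\frac{(-1)^{(r,\beta)/2}}{(r,\om)^2}
 -(-1)^{(\alpha,\beta)/2}\sum_{r\equiv\beta}\frac{(-1)^{(r,\alpha)/2}}{(r,\om)^2}\Big),
\]
where $r$ runs over the $(-2)$-vectors orthogonal to $\om_*$.
\\ \\
{\bf Proof.}
For $x,y\in S$ with $(x,y)$ even, put $\fv_{x,y}=\sum_{r\equiv x}(-1)^{(r,y)/2}[r]$. It depends on $x$ modulo $2\La$, and
$\fv_{x,y+2y'}=(-1)^{(x,y')}\fv_{x,y}$ for $y'\in\La$. Writing $r=x+2x'$ and using $x'^2\equiv(x',w)\bmod2$, we find
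\begin{equation}\label{key}
 (-1)^{(r,x+w)/2}=\ee((r^2+x^2)/8)\qquad(r\equiv x).
\end{equation}
This identity and a finite Fourier transform give
\[
 \sT\fv_{x,y}=\ee(-x^2/8)\,\fv_{x,\,x+y+w},\qquad\sS\fv_{x,y}=(-1)^{(x,y)/2}\,\fv_{y,x}.
\]
Put $\gamma=\alpha+\beta+w$ and $\ve=(-1)^{(\alpha,\beta)/2}$. Then
\[
 \ee(-\alpha^2/8)=\ee(-\beta^2/8)=\ii,\qquad \ee(-\gamma^2/8)=(-1)^{(\alpha,\gamma)/2}=(-1)^{(\beta,\gamma)/2}=-\ve.
\]
Therefore the vectors
\[
 \fa=\fv_{\alpha,\beta}-\ve\fv_{\beta,\alpha},\qquad\fb=-\fv_{\alpha,\gamma}+\ve\fv_{\beta,\gamma},\qquad
 \fc=\fv_{\gamma,\beta}-\ve\fv_{\gamma,\alpha}
\]
satisfy
\[
 \sT(\fa,\fb,\fc)=(-\ii\fb,-\ii\fa,\fc),\qquad\sS(\fa,\fb,\fc)=(-\fa,-\fc,-\fb).
\]
Let $\eta$ be the Dedekind function. Put $\psi_3=\theta_{00}^2/\eta^6$, $\psi_4=\theta_{01}^2/\eta^6$ and $\psi_2=\theta_{10}^2/\eta^6$,
where $\theta_{00}=\sum\ee(m^2\tau/2)$, $\theta_{01}$, $\theta_{10}$ are the Jacobi theta constants. Then
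\begin{align*}
 (\psi_3,\psi_4,\psi_2)(\tau+1)&=(-\ii\psi_4,-\ii\psi_3,\psi_2)(\tau),\\
 (\psi_3,\psi_4,\psi_2)(-1/\tau)&=-\tau^{-2}(\psi_3,\psi_2,\psi_4)(\tau).
\end{align*}
So Theorem \ref{lift} applies to $\varphi=\psi_3\fa+\psi_4\fb+\psi_2\fc$.

From $\theta_{00}^2(\tau)+\theta_{10}^2(\tau)=\theta_{00}^2(\tau/2)$ we get $\psi_3+\psi_2=\sum c(n)\ee(n\tau/4)$. The odd $n$ come from $\psi_3$,
the multiples of $4$ come from $\psi_2$, and the other $c(n)$ vanish. The coefficient of $\ee(n\tau/4)$ in $\psi_4$ is $(-1)^{(n+1)/2}c(n)$ for odd $n$.
Using (\ref{key}), we see that $c_r(r^2/8)$ is $2c(r^2/2)$ times the sum of those of the signs
\[
 (-1)^{(r,\beta)/2}\ \ (r\equiv\alpha),\qquad-\ve(-1)^{(r,\alpha)/2}\ \ (r\equiv\beta),\qquad(-1)^{(r,\beta)/2}\ \ (r\equiv\gamma)
\]
whose condition holds. Since $\sum_m(x+2m)^{-2}=\pi^2/(4\sin^2\frac{\pi}{2}x)$, we obtain $\Psi_{\varphi}=\pi^2\wp_{\alpha,\beta}$, and the polar part
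follows. Finally $g\fv_{\alpha,\beta}=\chi_{\alpha,\beta}(g)\fv_{\alpha,\beta}$ for $g\in\G$. The vectors $\fa,\fb,\fc$ are obtained from
$\fv_{\alpha,\beta}$ by polynomials in $\sS$ and $\sT$, which commute with $g$. Hence $g\varphi=\chi_{\alpha,\beta}(g)\varphi$.
\hfill$\Box$

\subsection{}\label{def}
For each of the eight vectors $\alpha=h,\ h+w,\ \rho_{ij}$, put
\[
 P_{\alpha}=\tfrac12\wp_{\alpha,\alpha}=\Sigma_{\alpha,\alpha}+\tfrac12\Sigma_{w,\alpha}.
\]
Its constant term is $1$. We abbreviate $P=P_h$ and $P_{ij}=P_{\rho_{ij}}$. For $\{i,j,k,l\}=\{0,1,2,3\}$ we define
\[
 B_{ij}=-2\,\wp_{h,\rho_{kl}},\qquad A_i=\frac{P_{ij}P_{ik}}{P_{jk}}.
\]
In $A_i$ we fix any choice of $j,k$; Theorem \ref{main} will show that the choice does not matter. The functions $P_{\alpha}$ and $B_{ij}$ are
nonzero, and they are holomorphic outside $\cH$. Our candidate for the inverse period map is
\[
 \Theta=P\sum_{i=0}^3x_i^2+\sum_{i<j}B_{ij}x_ix_j-x_0x_1x_2x_3\sum_{i=0}^3\frac{A_i}{x_i^2}.
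\]

\subsection{Lemma}\label{char}
(1) If $\delta^2=-1$, then $\chi_{\alpha,\beta}(\sigma_{\delta})=(-1)^{(\delta,\alpha)(\delta,\beta)}$. If $r^2=-2$ and $\sigma_r\in\G$, then
$\chi_{\alpha,\beta}(\sigma_r)=1$.
\\
(2) For each $g\in\G$ there are signs $\ve_0,\dots,\ve_3$ such that
\[
 P(g\om)=\ve_0\ve_1\ve_2\ve_3P(\om),\qquad B_{ij}(g\om)=\ve_k\ve_lB_{ij}(\om),\qquad A_i(g\om)=A_i(\om).
\]
{\bf Proof.}
(1) We have $\sigma_{\delta}\beta-\beta=2(\delta,\beta)\delta$ and $\sigma_r\beta-\beta=(r,\beta)r$. If $\sigma_r\in\G$, then $(r,S)\subset2\ZZ$.
\\
(2) The formula for $\chi_{\alpha,\beta}(g)$ defines a bimultiplicative function of $\alpha,\beta\in S/2S$. Expanding
$(g\alpha,g\beta)=(\alpha,\beta)$ shows that it is symmetric and that $\chi_{\alpha,\alpha}=\chi_{\alpha,w}$. By the second relation in (\ref{rho}),
the character of $A_i$ is trivial, and $\chi_{h,\rho_{kl}}(g)=\ve_k\ve_l$ for suitable signs. By the first relation,
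$\chi_{h,h}(g)=\chi_{h,w}(g)=\ve_0\ve_1\ve_2\ve_3$.
\hfill$\Box$

\subsection{Proposition}\label{pull}
Let $G\ne0$ be meromorphic on $\Omega$, holomorphic outside $\cH$, homogeneous of degree $-n$, and such that
$G(g\om)=\chi(g)G(\om)$ for a character $\chi$ of $\G$. Assume that $\chi(\sigma_r)=1$ whenever $r^2=-2$ and $\sigma_r\in\G$. Assume also that
there is a set $I$ of fixed points of $\iota$ such that $\chi(\sigma_{\delta})=-1$ exactly for the $(-1)$-vectors $\delta$ with type in $I$.
Let $a_v$ be the coefficient $a_i$ or $a_i'$ belonging to $v$. Then on the universal cover of $V^{sm}$ we have
\[
 G(\om_f)=Q(f)\prod_{v\in I}\sqrt{a_v},
\]
where $Q\ne0$ is a homogeneous polynomial of degree $n-|I|/2$, and $Q^2\prod_{v\in I}a_v$ is $T$-invariant.
\\ \\
{\bf Proof.}
By Proposition \ref{image}(2), the quotient $Q=G(\om_f)/\prod\sqrt{a_v}$ is holomorphic on the universal cover. It transforms by a character
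of $\pi_1(V^{sm})$. The group $H_1(V^{sm})$ is generated by small loops around points of kinds (a) and (b), and by \ref{mono} the character
is trivial on these. So $Q$ is single-valued.

By Proposition \ref{image}(2) again, $G(\om_f)$ is bounded near points of kinds (a) and (b). Hence $Q$ is bounded in case (b), and
$Q=O(|a_v|^{-1/2})$ in case (a). In both cases the singularity is removable. By Lemma \ref{sing} and Hartogs' theorem, $Q$ is holomorphic on $V$.
The period is homogeneous of degree $-1$ in $f$ and constant along $T$-orbits, which gives the degree and the invariance.
If $Q=0$, then $G$ vanishes on $\Omega^{\circ}$ by Proposition \ref{image}(3), which is absurd.
\hfill$\Box$

\section{Boundary and the inverse period map}
\subsection{}
Fix an admissible marking and square roots $s_i=\sqrt{a_i}$, $s_i'=\sqrt{a_i'}$ on the universal cover of $V^{sm}$. By Lemma \ref{char}(1) and
(\ref{type}), Proposition \ref{pull} applies to $P_{\alpha}$ with $|I|=4$. So $P(\om_f)$ is a constant multiple of $s_0s_1s_2s_3$, and
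$P_{ij}(\om_f)$ is a constant multiple of $s_is_i's_js_j'$. It also applies to $B_{ij}$ with $I=\{v_k,v_l\}$. In this case $Q$ is linear and
$Q^2a_ka_l$ is $T$-invariant. The fourteen coordinates of $V$ have distinct weights, so $Q$ is a multiple of $b_{ij}$.
Thus there are nonzero constants $C,\mu_{ij},\kappa_i$ such that
\begin{equation}\label{const}
\begin{gathered}
 P(\om_f)=C\,s_0s_1s_2s_3,\qquad\mu_{ij}B_{ij}(\om_f)=C\,b_{ij}s_ks_l,\\
 \kappa_iA_i(\om_f)=C\,a_ia_i'.
\end{gathered}
\end{equation}
We determine these constants by three degenerations.

\subsection{Lemma}\label{mu}
After changing the signs of some $s_i$, and of $C$ and the $\kappa_i$ accordingly, we have $\mu_{ij}=1$ for all $i,j$.
\\ \\
{\bf Proof.}
Put $x_+=x_0+x_1+x_2+x_3$. It defines a smooth surface of degree $(1,1,1)$. For a general $f_1\in V$, consider
\[
 f_{\nu}=\nu^{-1}x_+^2+\nu f_1\qquad(\nu\to0).
\]
In the total space of $\mathcal O(1,1,1)$, with fibre coordinate $W$, the surface $X_{f_{\nu}}$ is given by $x_+=\nu W$, $W^2+f_1=0$.
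This family is smooth also at $\nu=0$. Up to a constant factor, $\om_{f_{\nu}}$ is the residue of
\[
 \frac{dt_1\wedge dt_2\wedge dt_3\wedge dW}{(x_+-\nu W)(W^2+f_1)},
\]
so it extends to a nonzero form at $\nu=0$. The involution is still free there. Indeed, the fixed points on $x_+=0$ are the $v_i'$;
over them $\iota$ acts on the fibre by $-1$, and $W\ne0$. Hence the periods tend to a point $\om_*\in\Omega-\cD$.

Each class modulo $2\La$ contains at most one pair $\pm r$ of $(-2)$-vectors orthogonal to $\om_*$. For if $r'\equiv r$ and $r'\ne\pm r$, then
$(r,r')=0$, and $(r+r')/2$ is a $(-1)$-vector orthogonal to $\om_*$. So by Proposition \ref{wp}, $P_{\alpha}$ tends to infinity along our
family if such a pair exists in the class of $\alpha$, and is bounded otherwise.

The coefficients of $f_{\nu}$ satisfy $a_i\sim1/\nu$, $b_{ij}\sim2/\nu$ and $a_i'=O(\nu)$. Hence $P$ is unbounded and all $P_{ij}$ are bounded.
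So there is such a vector $r\equiv h$, and there is none in the classes $\rho_{ij}$. Proposition \ref{wp} now gives
\[
 B_{ij}/P\longrightarrow2\ve_{ij},\qquad\ve_{ij}=-(-1)^{(r,\,h+\rho_{kl})/2}.
\]
Since $(r,S)\subset2\ZZ$, the third relation in (\ref{rho}) and (\ref{key}) give
\[
 \ve_{ij}\ve_{jk}\ve_{ik}=-(-1)^{(r,h+w)/2}=-\ee((-2+6)/8)=1 .
\]
Thus $\ve_{ij}=\ve_i\ve_j$ for some signs $\ve_i$. On the other hand, $\mu_{ij}B_{ij}/P=b_{ij}/(s_is_j)$ tends to $2\ve_i'\ve_j'$, where
$\ve_i'=\lim s_i/s_0=\pm1$. It remains to replace $s_i$ by $\ve_i\ve_i's_i$.
\hfill$\Box$

\subsection{}
By Lemma \ref{char}(2) and continuity, (\ref{const}) now holds for every $f\in V^{\circ}$ and every admissible marking, with
$\mu_{ij}=1$, the same $C$ and $\kappa_i$, and suitable square roots $s_i$. Let $\Theta^{\kappa}$ be obtained from $\Theta$ by replacing $A_i$
with $\kappa_iA_i$. Then
\begin{equation}\label{subst}
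 \Theta^{\kappa}(\om_f)=C\,s_0s_1s_2s_3\,f(x_0/s_0,\dots,x_3/s_3).
\end{equation}
The right side lies in the $T$-orbit of $C(s_0s_1s_2s_3)^{1/2}f$. By Proposition \ref{image}(3), for each $\om\in\Omega^{\circ}$ the polynomial
$\Theta^{\kappa}(\om)$ therefore lies in $V^{\circ}$, and has an admissible marking whose period is a multiple of $\om$. Applying the last equation of
(\ref{const}) to this polynomial, we find the multiple:
\begin{equation}\label{scale}
 \om_{\Theta^{\kappa}(\om)}=(CP(\om))^{-1/2}\,\om .
\end{equation}
The sign is irrelevant, since $-1\in\G$.

\subsection{Lemma}\label{kappa}
We have $\kappa_i=1$ for all $i$.
\\ \\
{\bf Proof.}
Take $y\in L^+$ such that the vectors of $L$ orthogonal to $y$ are exactly the multiples of $\rho_{12}$. Take a general real $z_0$, and let
$z=z_0+\ii Ry$ with $R\to\infty$. Apart from countably many $R$, which we avoid, $\om(z)$ lies in $\Omega^{\circ}$. Put
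\[
 d=\sin^2\tfrac{\pi}{2}(\rho_{12},z_0),\qquad d'=1-d .
\]
Only the terms whose component in $L$ is $0$ or $\pm\rho_{12}$ survive in the limit. Hence
\[
 P_{12}\to-d'/d,\qquad P_{03}\to-d/d',\qquad B_{03}\to2/d,\qquad B_{12}\to2/d',
\]
while the other $P_{\alpha}$ tend to $1$ and the other $B_{ij}$ tend to $0$. So $A_1,A_2\to-d'/d$ and $A_0,A_3\to-d/d'$.
The limit of $\Theta^{\kappa}(z)$ is $G_0/d+t_3^2G_1/d'$, where
\begin{align*}
 G_0&=d\,(t_1^2t_2^2+1)+d'(\kappa_1t_1^2+\kappa_2t_2^2)+2t_1t_2,\\
 G_1&=d\,(\kappa_0t_1^2t_2^2+\kappa_3)+d'(t_1^2+t_2^2)+2t_1t_2 .
\end{align*}
The surface $X_f$ is birational to the double cover of $\PP^1\times\PP^1$ branched along the discriminant of $f$ with respect to $t_3$.
In our limit the branch curve is $G_0G_1=0$. If it had only simple singularities, then $(\om_f,\overline{\om_f})$ would have a finite limit for
$f=\Theta^{\kappa}(z)$. But by (\ref{scale}) this number is $2R^2y^2/|CP(z)|$, which tends to infinity. So it suffices to show that $G_0G_1=0$ has only
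simple singularities if some $\kappa_i\ne1$.

In that case $G_0$ and $G_1$ are not proportional. Their greatest common divisor is even or odd, and it does not vanish at the four
points of $\{0,\infty\}^2$. So it is even, and its degree in each variable is even. If it had degree $(2,0)$ or $(0,2)$, then $G_0$ would have no term
$t_1t_2$. Hence the two curves have no common component.

Both curves are transversal to the lines $t_k=0,\infty$. On the torus, use the local coordinates $\xi=t_1t_2$ and $\zeta=t_1/t_2$:
\begin{align*}
 G_0/\xi&=d\,(\xi+\xi^{-1})+d'(\kappa_1\zeta+\kappa_2\zeta^{-1})+2,\\
 G_1/\xi&=d\,(\kappa_0\xi+\kappa_3\xi^{-1})+d'(\zeta+\zeta^{-1})+2 .
\end{align*}
All critical points of these functions are nondegenerate, so each curve has at most nodes. At a common singular point we would have
$\xi^2=\zeta^2=1$, $\kappa_1=\kappa_2$, $\kappa_0=\kappa_3$ and
\[
 d\xi+d'\kappa_1\zeta+1=d\kappa_0\xi+d'\zeta+1=0 .
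\]
As $d$ is general, this forces $\xi=\zeta=-1$ and $\kappa_i=1$ for all $i$. Thus there is no common singular point, and $G_0G_1=0$ has only
singularities of types $A_n$ and $D_n$.
\hfill$\Box$

\subsection{Lemma}\label{C}
We have $C=1$.
\\ \\
{\bf Proof.}
Take $y\in L^+$ orthogonal to no nonzero vector of $L$, and let $z=\ii Ry$ with $R\to\infty$. For $\la\in L$ we have
\begin{equation}\label{pair}
 (nw'+\la+mw,\ \om(z))=\tfrac n2(R^2y^2-1)+\ii R(\la,y)+m .
\end{equation}
So for large $R$, no vector of square $-1$ or $-2$ is orthogonal to $\om(z)$, and $\Theta(z)\in V^{sm}$. The polynomial $\Theta(z)$ tends to
\[
 f_0=(1-t_1^2)(1-t_2^2)(1-t_3^2).
\]
Fix a small $\varrho>0$. For $f$ near $f_0$, let $\gamma\subset X_f$ be the torus on which $|t_1-1|=|t_2-1|=\varrho$ and $t_3$ is the root near $1$.
By the residue theorem, $\int_{\gamma}\om_f\to\pm\frac{2}{\pi^2}(2\pi\ii)^2/8=\mp1$ as $f\to f_0$. For $f\in V^{sm}$, define $\gamma^-\in\La_{Y_f}$
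by $(\gamma^-,x)=\gamma\cdot p^*x$. Then $\int_{\gamma}\om_f=(\gamma^-,\om_f)$.

The vector $\gamma^-$ is primitive. Indeed, for $f=f_0-\nu$ with $\nu>0$ small, the real points of $X_f$ in $(-1,1)^3$ form a sphere on which $\iota$
acts antipodally. It meets $\gamma$ transversally in the single point with $t_1=t_2=1-\varrho$. This persists when $f$ is moved slightly into $V^{sm}$,
and a ball around $f_0$ meets $V^{sm}$ in a connected set.

Transport an admissible marking along the path $\Theta(\ii Ry)$. The resulting period is analytic in $R$, and for each $R$ it is a $\G$-translate of
the right side of (\ref{scale}). As $\G$ is countable, we can choose the marking so that (\ref{scale}) holds for all large $R$. Then $\gamma^-$ is a fixed
vector of $\La$, and $(\gamma^-,\om(z))^2\to C$ because $P(z)\to1$. By (\ref{pair}), $\gamma^-=mw$ with $m^2=C$. Primitivity gives $C=1$.
\hfill$\Box$

\subsection{Theorem}\label{main}
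Let $P,B_{ij},A_i$ and $\Theta$ be as in \ref{def}.
\\
(1) Every complex Enriques surface is isomorphic to $Y_f$ for some $f\in V^{\circ}$. For every $f\in V^{\circ}$ and every admissible marking,
there are square roots $s_i$ of the $a_i$ such that
\[
 P(\om_f)=s_0s_1s_2s_3,\qquad B_{ij}(\om_f)=b_{ij}s_ks_l,\qquad A_i(\om_f)=a_ia_i'
\]
for $\{i,j,k,l\}=\{0,1,2,3\}$.
\\
(2) For every $\om\in\Omega^{\circ}$, the polynomial $\Theta(\om)$ lies in $V^{\circ}$. The Enriques surface which it defines has an admissible marking with
period $P(\om)^{-1/2}\om$. The map $\Theta$ induces an isomorphism
\[
 \PP(\Omega^{\circ})/\G\ \longrightarrow\ V^{\circ}/(T\times\CC^{\times}),
\]
whose inverse is the period map.
\\ \\
{\bf Proof.}
Part (1) follows from Proposition \ref{model}, (\ref{const}) and Lemmas \ref{mu}, \ref{kappa} and \ref{C}. By Proposition \ref{image} and
Lemma \ref{char}(2), the period map and $\Theta$ give holomorphic maps between the two quotients. They are inverse to each other by
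(\ref{subst}) and (\ref{scale}).
\hfill$\Box$

\section{Hessian surfaces and the graded ring}
\subsection{Corollary}\label{cor-hess}
In this statement $\{i,j,k\}=\{1,2,3\}$, and for a quadruple $c=(c_0,\dots,c_3)$ we write $\langle c\rangle_k=c_0+c_k-c_i-c_j$.
All modular forms are evaluated at any nonzero multiple of the period, for any admissible marking.
\\
(1) The parameters of the surface $H(u)$ in \ref{hess}(I) are
\[
 u_k=\frac{4U_k}{A_0+A_1+A_2+A_3+16(U_1+U_2+U_3)},\qquad U_k=-\frac{\langle A\rangle_i\langle A\rangle_j}{32\langle A\rangle_k}.
\]
(2) For the surface $H_{\la}$ in \ref{hess}(II), we have
\[
 \la_1:\la_2:\la_3=B_{01}B_{23}:B_{02}B_{13}:B_{03}B_{12}.
\]
To obtain all five coefficients, put $p_k=-B_{0k}/B_{ij}$ and
\[
 c_0^{\pm}=P\pm A_0p_1p_2p_3,\qquad c_k^{\pm}=Pp_ip_j\pm A_kp_k .
\]
Then $(1/\la_0:\dots:1/\la_4)=(n_0:\dots:n_4)$, where
\[
 n_0=\frac{\langle c^-\rangle_2\langle c^-\rangle_3}{\langle c^+\rangle_1},\qquad
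 n_k=\frac{\langle c^+\rangle_i\langle c^+\rangle_j}{\langle c^+\rangle_k},\qquad n_4=\sum_{s=0}^3(n_s-2c_s^+).
\]
{\bf Proof.}
By homogeneity we may evaluate at $\om_f$. We use
\[
 \langle\ell\rangle_k=4m_k,\qquad\langle\ell^2\rangle_k=8m_im_j,\qquad\sum_{s=0}^3\ell_s^2=4(m_1^2+m_2^2+m_3^2).
\]
(1) By Theorem \ref{main}, $A_s=1-4\ell_s^2$. So $\langle A\rangle_k=-32m_im_j$ and $U_k=u_k$, and the denominator equals $4$.
\\
(2) We have $B_{0k}B_{ij}=Pb_{0k}b_{ij}=-64P/(\la_i\la_j)$ and $p_k=s_is_j/(s_0s_k)$. Hence $c^{\pm}=(P/a_0)(a\pm a')$ as quadruples.
Now $\langle a-a'\rangle_k=16m_0m_k$ and $\langle a+a'\rangle_k=16m_im_j$, and the entries of $a+a'$ have sum $8(m_0^2+\dots+m_3^2-m_4^2)$.
It follows that $n_s=16(P/a_0)m_s^2$ for $s=0,\dots,4$.
\hfill$\Box$

\subsection{Theorem}\label{ring}
Let $M_n$ be the space of $\G$-invariant meromorphic functions on $\Omega$ which are homogeneous of degree $-n$ and holomorphic outside $\cH$.
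Then $G\mapsto G(\om_f)$ is an isomorphism of graded rings
\[
 \bigoplus_nM_n\ \cong\ \CC[V]^T .
\]
Its inverse takes an invariant $Q$ of degree $2n$ to $P^{-n}Q(\Theta)$. In particular, $\mathrm{Proj}\bigoplus M_n$ is the ten-dimensional toric variety
$\PP(V)/\!/T$, and it contains $\PP(\Omega^{\circ})/\G$ as an open set.
\\ \\
{\bf Proof.}
By Proposition \ref{pull} with $I=\emptyset$, the map is well defined and injective. The element $(-1,-1,-1)\in T$ acts on $V$ by $-1$, so all invariants
have even degree. Let $Q$ be an invariant of degree $2n$, and put $G=P^{-n}Q(\Theta)$. By (\ref{subst}), $G(\om_f)=Q(f)$ for all $f\in V^{\circ}$ and all
admissible markings. So $G$ is $\G$-invariant and holomorphic on $\Omega^{\circ}$. It remains to show that $G$ has no pole along a component
$\delta^{\perp}$ of $\cD$.

Let $\Phi$ be the form of Borcherds \cite{Bo1}. It is holomorphic of weight $4$ with a character, and its divisor is $\cD$ with multiplicity one.
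Hence its character is $-1$ on each $\sigma_{\delta}$, and $1$ on the reflections in $(-2)$-vectors. By Proposition \ref{pull}, both $\Phi(\om_f)$ and
$(P_{\alpha}P_{\alpha+w})(\om_f)$ are constant multiples of $\prod s_is_i'$. By Proposition \ref{image}(3), $P_{\alpha}P_{\alpha+w}$ is a constant multiple of $\Phi$.
By Lemma \ref{char}(1), $P_{\alpha}$ vanishes on $\delta^{\perp}$ when $(\delta,\alpha)$ is odd. Therefore its order along $\delta^{\perp}$ is $1$ in this case, and $0$ otherwise.

By (\ref{type}), $A_i$ has order $2$ if $\delta$ has type $v_i$ or $v_i'$, and order $0$ otherwise. By Lemma \ref{char}(1), $B_{ij}$ vanishes on $\delta^{\perp}$ if
$\delta$ has type $v_k$ or $v_l$. It follows that, if $\delta$ has type $v_0$ or one of the types $v_i'$, all coefficients of
\[
 \widetilde{\Theta}=P^{-1}\,\Theta(Px_0,x_1,x_2,x_3)
\]
are holomorphic at a general point of $\delta^{\perp}$. This polynomial is in the $T$-orbit of $P^{-1/2}\Theta$, so $G=Q(\widetilde{\Theta})$ has no pole there.
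For the types $v_1,v_2,v_3$ we rescale $x_1,x_2,x_3$ respectively, in place of $x_0$.

The last assertion follows from Theorem \ref{main}(2), because the points with $\prod a_ia_i'\ne0$ are stable for $T$.
\hfill$\Box$

\end{document}
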